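# i-boxes and Demazure weaves without mutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huh, Jung, Kim and Park proved that the localized bosonic extension of a positive braid is isomorphic to the coordinate ring of a braid variety. Their isomorphism sends PBW vectors to coordinates and matches the seed of every admissible chain of i-boxes with the seed of a Demazure weave. We give a short direct proof. In these weaves every Lusztig cycle is a single path that follows a simple root. The cluster variables can therefore be read from one Gauss decomposition, and the quiver from the endpoints of the paths. The proof uses no mutation, no categorification, and neither of the two cluster structure theorems.

## 1. The theorem and what is new

Fix a Dynkin diagram of type ADE, a word $\mathbf i=(i_1,\dots,i_r)$ for a positive braid $\mathtt b$, and a reduced word $\mathbf d$ for the longest element $w_0$. The remaining notation is recalled in §2.

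**Theorem** ([HJKP, Theorem 7.7]). *There is a unique algebra isomorphism $\varphi:\widetilde{\mathbb A}_{\mathbb C}(\mathtt b)\to\mathbb C[X(\mathbf{d\,i})]$ such that:*

*(a) $\varphi(p_k)=z_k$ for $1\le k\le r$;*

*(b) for every admissible chain $\mathfrak C=(\mathfrak c_t)_{1\le t\le r}$, with associated weave $\mathfrak W=\mathfrak W_{\mathbf d}(\mathfrak C)$, we have*
$$A_t(\mathfrak W)=\varphi(D(\mathfrak c_t))\quad(1\le t\le r),\qquad Q(\mathfrak W)=Q(\mathfrak C)^{\rm op}\ \text{ as labeled quivers.}$$

**Previous work.** Qin [Q] obtained a cluster isomorphism between the two rings. The full statement is due to [HJKP], whose proof is the only one I know. It matches one pair of initial quivers, transports the match along mutations, and deduces (a) last. It relies on:

1. the cluster structure on the bosonic extension, obtained by monoidal categorification [KKOP3, Theorem 9.4];
2. the cluster structure on braid varieties [CGGLSS, Theorem 1.1];
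3. the theorem that box moves are mutations or permutations [KKOP2, §5.2], for the explicit matrices of [KK];
4. the quiver of the right inductive weave [CGGLSS, Proposition 4.44];
5. the six-case analysis of moves of double strings in the proof of [CGGLSS, Theorem 6.8].

Contu, Qin and Wei [CQW] identify i-box matrices with signed-word matrices, also by mutation. Later work treats general braid varieties by categorification [Bi] and by mutation sequences along weaves [M].

**What is new.** The contribution is the proof, which uses none of 1–5 and no lemma of [HJKP]. We define $\varphi$ by (a) and compute both seeds for one arbitrary chain, without comparing it to any other chain. Apart from textbook Lie theory, we import only the facts needed to state the theorem, and these are all recorded in §2. The proof gives the closed formula
$$\varphi(D(\mathfrak c_t))=\Delta_{i_x}\big(B_{i_x}(z_x)B_{i_{x+1}}(z_{x+1})\cdots B_{i_y}(z_y)\big)=A_t(\mathfrak W),\qquad \mathfrak c_t=[x,y].$$
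In [HJKP, Corollary 9.4] this minor formula is a consequence of the theorem.

**Credit for the tools.** Identity (5) below is a case of [FZ, Theorem 1.17], and deriving T-systems from such identities is a known method [GLS]. Labeling strands by roots comes from [CGGLSS], whose Propositions 4.44 and 5.20 compute the weave seed when the chain grows only to the right. Reading a torus element from a slice of a weave is an idea of [CGGSSS, §4]. The arrow rule found in §6 is the double-word rule of [BFZ, SW]. We prove everything we need of these tools.

## 2. Definitions

Let $G$ be the simply connected group of the diagram, with maximal torus $T$, opposite maximal unipotent subgroups $U,U^-$, and pinning $\phi_i:\mathrm{SL}_2\to G$. Write $i\sim j$ for adjacent nodes, and define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$. Put
$$x_i(z)=\phi_i\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad \dot s_i=\phi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad B_i(z)=x_i(z)\dot s_i=\phi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix}.$$
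The principal minor $\Delta_i$ is the regular function on $G$ equal to $\varpi_i(h)$ on $U^-hU$, for $h\in T$. For an interval $J=[a,b]\subseteq[1,r]$ put
$$B_J=B_{i_a}(z_a)\cdots B_{i_b}(z_b),\qquad B_\emptyset=1.$$

### 2.1. The two rings

Let $k^+$ and $k^-$ be the next and previous positions carrying the letter $i_k$, or $+\infty$ and $-\infty$ if there are none. A *box of color $i$* is an interval $[x,y]$ with $x\le y$ and $i_x=i_y=i$. Let $J^i$ be the largest box of color $i$ in an interval $J$, or $\emptyset$ if there is none.

The specialized bosonic extension $\mathbb A_{\mathbb C}(\mathtt b)$ is the polynomial ring on the PBW vectors $p_1,\dots,p_r$ [KKOP1, OP]. The elements $D[a,b]$ are defined by $D(\emptyset)=1$, $D[k,k]=p_k$ and, for a box of color $i$ with $a<b$,
$$D[a,b]\,D[a^+,b^-]=D[a^+,b]\,D[a,b^-]-\prod_{j\sim i}D([a,b]^j).\tag{1}$$
The two rings in the theorem are
$$\begin{aligned}\widetilde{\mathbb A}_{\mathbb C}(\mathtt b)&=\mathbb C[p_1,\dots,p_r]\big[D([1,r]^i)^{-1}:\text{all } i\big],\\ \mathbb C[X(\mathbf{d\,i})]&=\mathbb C[z_1,\dots,z_r]\big[\Delta_i(B_{[1,r]})^{-1}:\text{all } i\big].\end{aligned}\tag{2}$$
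The first line is a definition. The second is the identification with a double Bott–Samelson cell [CGGLSS, Lemma 3.16], through which [HJKP] state (a). Here $z_k$ is the coordinate of the letter $i_k$.

### 2.2. Chains and their quivers

An admissible chain $\mathfrak C$ is given by intervals $\emptyset=E_0\subset E_1\subset\dots\subset E_r=[1,r]$ with $|E_t|=t$. Let $e_t$ be the element of $E_t\setminus E_{t-1}$, called the effective end, and put $\kappa_t=i_{e_t}$. The boxes of the chain are $\mathfrak c_t=(E_t)^{\kappa_t}$, and $e_t$ is an endpoint of $\mathfrak c_t$.

Call $t$ a *right step* if $e_t=\max E_t$, and a *left step* otherwise. Let $\hat t$ be the first step after $t$ of color $\kappa_t$, or $\infty$ if there is none. The index $t$ is *frozen* if $\mathfrak c_t=[1,r]^{\kappa_t}$, that is, if $\hat t=\infty$.

The boxes of one color are nested, each having one more letter of that color than the one before. So for $\mathfrak c_s=[x,y]$:

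* **(F1)** If $s\le k<\hat s$, then $[x,y]\subseteq E_k\subseteq(x^-,y^+)$.
* **(F2)** $[x,y^+]\in\mathfrak C$ if and only if $\hat s$ is a right step, and then $\mathfrak c_{\hat s}=[x,y^+]$ and $e_{\hat s}=y^+$. Likewise $[x^-,y]\in\mathfrak C$ if and only if $\hat s$ is a left step, and then $\mathfrak c_{\hat s}=[x^-,y]$ and $e_{\hat s}=x^-$.

The quiver $Q(\mathfrak C)$ is given by a skew-symmetric matrix $(b_{st})$ with entries in $\{0,\pm1\}$ [KK, §3.2]. Let $\mathfrak c_s=[x,y]$ and $\mathfrak c_t=[x',y']$. Then $b_{st}=1$, meaning an arrow $s\to t$, exactly in the following two situations.

* **(H)** $[x',y']$ equals $[x,y^-]$ or $[x^-,y]$.
* **(V)** $\kappa_s\sim\kappa_t$, and all three of the following hold:
  * **(V0)** $x'^-<x$ and $y'<y^+$;
  * **(V1)** $e_s=x<x'$, or $e_t=y'>y$;
  * **(V2)** $[x,y^+]\in\mathfrak C$ with $y^+<y'^+$, or $[x'^-,y']\in\mathfrak C$ with $x^-<x'^-$.

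Expanding the alternatives in (V1) and (V2) gives exactly the four cases listed in [HJKP, Definition 3.2]. As in that paper, arrows between two frozen vertices are omitted from all quivers.

### 2.3. The weave of a chain

A Demazure weave is a sequence of moves on words, drawn from top to bottom. The moves are $ij\to ji$ for distinct nonadjacent $i,j$ (a 4-valent vertex), $iji\to jij$ for $i\sim j$ (a 6-valent vertex), and $ii\to i$ (a trivalent vertex). The first two are *braid moves*.

Put $c=e_1$. The *upper part* of $\mathfrak W_{\mathbf d}(\mathfrak C)$ consists of braid moves
$$\mathbf d\,i_1\cdots i_r\ \longrightarrow\ i_1^*\cdots i_{c-1}^*\ \mathbf d\ i_c\cdots i_r .$$
The *lower part*, a double inductive weave, is built in steps $t=1,\dots,r$. Write $E_{t-1}=[a,b]$, with $E_0=[c,c-1]$. Before step $t$ the word is
$$i_1^*\cdots i_{a-1}^*\ \mathbf j\ i_{b+1}\cdots i_r,$$
where $\mathbf j$ is a reduced word for $w_0$. We call $\mathbf j$ the *core*.

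* At a right step, apply braid moves to the core until it ends in $\kappa_t=i_{b+1}$. Merge that letter with its right neighbor.
* At a left step, apply braid moves to the core until it begins with $\kappa_t^*=i_{a-1}^*$. Merge that letter with its left neighbor.

The trivalent vertex of step $t$ is denoted $v_t$.

The seed does not depend on the choices of braid moves [CGGLSS, §4.2, Lemmas 4.36 and 5.15]; this is what makes the statement of the theorem unambiguous. We choose the upper part that moves $\mathbf d$ past one letter at a time, using $\mathbf d\,i\to i^*\mathbf d$.

### 2.4. The seed of a weave

We recall the construction in [CGGLSS, §§4–5].

**Cycles.** The Lusztig cycle $\gamma_t$ assigns a weight to each edge. It is zero above $v_t$. On the slice just below $v_t$, it is $1$ on the edge leaving $v_t$ and $0$ elsewhere. It then propagates downward through 3-, 4- and 6-valent vertices by
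$$(m_1,m_2)\mapsto\min(m_1,m_2),\qquad (m_1,m_2)\mapsto(m_2,m_1),$$
$$(m_1,m_2,m_3)\mapsto(m_2+m_3-\mu,\ \mu,\ m_1+m_2-\mu),\qquad\mu=\min(m_1,m_3).$$
The index $t$ is frozen if $\gamma_t$ is nonzero at the bottom.

**Quiver.** For triples $m,m'$, let $\langle m,m'\rangle$ be the determinant with rows $(1,1,1),m,m'$. Suppose $s,t$ are not both frozen. The signed number $\varepsilon_{st}$ of arrows $s\to t$ in $Q(\mathfrak W)$ is the sum of the following contributions.

* A trivalent vertex contributes $\langle\gamma_s,\gamma_t\rangle$, with weights read in the order upper left, bottom, upper right.
* A 6-valent vertex contributes $\frac12\big(\langle\gamma_s,\gamma_t\rangle_{\rm top}-\langle\gamma_s,\gamma_t\rangle_{\rm bottom}\big)$, with weights read from left to right.

The additional boundary term in [CGGLSS] vanishes unless both indices are frozen.

**Variables.** Each edge of color $i$ carries a label $B_i(f)\,\alpha_i^\vee(u)$, where $f$ and $u\neq0$ are rational functions on the braid variety. At the top, $u=1$ and $f$ is the coordinate of the strand. The labels obey two rules.

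* At a braid move, the left-to-right product of the labels involved is preserved.
* At a trivalent vertex, the incoming product equals the outgoing label times some $n\in U$. This factor is pushed through the strands to the right by $n\,B_i(f)\alpha_i^\vee(u)=B_i(f')\alpha_i^\vee(u)\,n'$, with $n'\in U$.

The cluster variables $A_t=A_t(\mathfrak W)$ are defined [CGGLSS, Theorem 5.12] as the unique functions for which such a labeling satisfies
$$u_\eta=\prod_t A_t^{\gamma_t(\eta)}\qquad\text{for every edge }\eta.\tag{3}$$

## 3. The isomorphism

Define $\varphi:\mathbb C[p_1,\dots,p_r]\to\mathbb C[z_1,\dots,z_r]$ by $p_k\mapsto z_k$.

**Lemma 1.** *For every interval $J$ and color $i$, we have $\varphi(D(J^i))=\Delta_i(B_J)$.*

*Proof.* Let $V$ be the $i$-th fundamental representation, with highest weight vector $\xi$. Write $V=V'\oplus V''$, where $V'$ has basis $\xi,\dot s_i\xi$ and $V''$ is the sum of the other weight spaces. Let $M(g)$ be the $2\times2$ block of $g\in G$ on $V'$, so that $\Delta_i=M_{11}$. The group $\phi_i(\mathrm{SL}_2)$ preserves both summands and acts on $V'$ by the standard representation. Hence
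$$M(\phi_i(P)\,g\,\phi_i(P'))=P\,M(g)\,P'.\tag{4}$$
We also have
$$\det M(g)=\prod_{j\sim i}\Delta_j(g).\tag{5}$$
Indeed, $U$ acts unipotently on $V'$ and $U^-$ acts unipotently on $V/V''$, so both sides are constant on each set $U^-hU$. They agree at $h\in T$ because $2\varpi_i-\alpha_i=\sum_{j\sim i}\varpi_j$, and $U^-TU$ is dense.

For $j\ne i$, the function $\Delta_i$ is invariant under $\phi_j(\mathrm{SL}_2)$ on both sides. Thus $\Delta_i(B_J)=\Delta_i(B_{J^i})$. By (4), $\Delta_i(gB_i(z))=z\Delta_i(g)+M_{12}(g)$. Induction on $|J|$ now shows that every $\Delta_i(B_J)$ is a nonzero polynomial.

We prove the lemma by induction on $|J|$. We may assume $J=J^i$, and the cases $|J|\le1$ are clear. Let $J=[a,b]$ with $a<b$, and put $g=B_{[a+1,b-1]}$. By (4),
$$\begin{pmatrix}\Delta_i(g)&\Delta_i(B_{[a+1,b]})\\ \Delta_i(B_{[a,b-1]})&\Delta_i(B_{[a,b]})\end{pmatrix}=\begin{pmatrix}1&0\\z_a&-1\end{pmatrix}M(g)\begin{pmatrix}1&z_b\\0&1\end{pmatrix}.$$
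Taking determinants and using (5) gives
$$\Delta_i(B_{[a,b]})\,\Delta_i(g)=\Delta_i(B_{[a+1,b]})\,\Delta_i(B_{[a,b-1]})-\prod_{j\sim i}\Delta_j(g).$$
By (1) and the induction hypothesis, the right side is also $\varphi(D[a,b])\,\Delta_i(g)$. Cancel $\Delta_i(g)\neq0$. ∎

Taking $J=[1,r]$ shows that $\varphi$ matches the elements inverted in (2). So it extends to an isomorphism of the two localizations, and this is the only one satisfying (a). It remains to prove (b).

## 4. Every cycle is a path

Attach to the $k$-th letter of a reduced word $(j_1,\dots,j_N)$ for $w_0$ the root
$$\beta_k=s_{j_N}\cdots s_{j_{k+1}}(\alpha_{j_k}).$$
We use three standard facts.

* Each positive root occurs exactly once.
* The extreme roots are $\beta_N=\alpha_{j_N}$ and $\beta_1=-w_0\alpha_{j_1}=\alpha_{j_1^*}$.
* A 4-valent move swaps two orthogonal roots. A 6-valent move replaces $(\beta,\beta+\beta',\beta')$ by $(\beta',\beta+\beta',\beta)$, where $(\beta,\beta')=-1$. The other roots do not change.

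In this way every edge of the core carries a root.

**Lemma 2.** *The cycle $\gamma_t$ has weight $1$ on the core edges with root $\alpha_{\kappa_t}$ between $v_t$ and $v_{\hat t}$, and weight $0$ elsewhere. These edges form a path from $v_t$ to $v_{\hat t}$, or to the bottom if $\hat t=\infty$.*

*Proof.* At any trivalent vertex $v_k$ the core word is unchanged. By the formula for the extreme roots, the incoming core edge and the outgoing edge both have root $\alpha_{\kappa_k}$, whether $k$ is a left or a right step. In particular the claim holds just below $v_t$. Now go down one vertex at a time.

At a 4-valent vertex, weights and roots are swapped together. At a 6-valent vertex the middle root is not simple, so the incoming weights are $(0,0,0)$, $(1,0,0)$ or $(0,0,1)$. The propagation rule reverses each of these triples, just as the move reverses the roots.

At $v_k$ with $k>t$, the incoming edge from outside the core has weight $0$, so the outgoing edge has weight $0$. The path therefore ends there if $\kappa_k=\kappa_t$. Otherwise it does not meet $v_k$. ∎

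In particular, the two quivers have the same frozen vertices.

## 5. The cluster variables

For a reduced word $(j_1,\dots,j_N)$ of $w_0$ we have
$$\prod_{k=1}^N B_{j_k}(f_k)\,\alpha_{j_k}^\vee(u_k)\ \in\ U\,\dot w_0\prod_{k=1}^N\beta_k^\vee(u_k).\tag{6}$$
To see this, move each $x_{j_k}(f_k)$ to the far left. It lands in the root subgroup of the positive root $s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$. Then move each $\alpha_{j_k}^\vee(u_k)$ to the far right, where it becomes $\beta_k^\vee(u_k)$. What remains is $\dot w_0=\dot s_{j_1}\cdots\dot s_{j_N}$, which does not depend on the reduced word.

Fix $t$ and write $E_t=[a,b]$, so that $a\le c\le b$. Let $K$ be the product of the labels of the core just below $v_t$. We compute $K$ in two ways.

First, the upper part of the weave passes through the word
$$i_1^*\cdots i_{a-1}^*\ \big(\mathbf d\ i_a\cdots i_b\big)\ i_{b+1}\cdots i_r .$$
On this slice every $u$ equals $1$ by (3), and the strands $i_a,\dots,i_b$ still carry their top labels. By (6), the product of the labels inside the parentheses lies in $U\dot w_0B_{E_t}$. All vertices from this slice down to $v_t$ involve only the strands inside the parentheses, and they turn these strands into the core. Each vertex preserves the product of their labels up to a right factor in $U$. Therefore
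$$K\in U\,\dot w_0\,B_{E_t}\,U.$$

Second, apply Lemma 2 and (3) to the core just below $v_t$. For each $s$ with $s\le t<\hat s$, the edge with root $\alpha_{\kappa_s}$ has $u=A_s$. All other edges have $u=1$. So (6) gives
$$K\in U\dot w_0\,h,\qquad h=\prod_{s\le t<\hat s}\alpha_{\kappa_s}^\vee(A_s).$$

Since $\dot w_0^{-1}U\dot w_0=U^-$, the two computations give $B_{E_t}\in U^-hU$. The only factor of $h$ of color $\kappa_t$ is the one with $s=t$. By Lemma 1,
$$A_t=\varpi_{\kappa_t}(h)=\Delta_{\kappa_t}(B_{E_t})=\varphi(D(\mathfrak c_t)).$$
This is the first half of (b).

## 6. The quiver

Let $s\ne t$ be indices that are not both frozen, so that $\hat s\neq\hat t$. Write $\mathfrak c_s=[x,y]$ and $\mathfrak c_t=[x',y']$. We show that $\varepsilon_{st}\in\{0,\pm1\}$ and that
$$\varepsilon_{st}=-1\iff b_{st}=1.$$
By skew-symmetry, this gives $\varepsilon_{st}=-b_{st}$.

Only vertices lying on both paths contribute to $\varepsilon_{st}$. Their contributions are computed from the unit triples $\delta_1,\delta_2,\delta_3$, which satisfy
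$$\langle\delta_1,\delta_2\rangle=\langle\delta_2,\delta_3\rangle=\langle\delta_3,\delta_1\rangle=1.$$

**Equal colors.** The paths meet only if one ends where the other starts. The path $\gamma_s$ enters $v_{\hat s}$ from the core. So $\varepsilon_{s\hat s}=\langle\delta_1,\delta_2\rangle=1$ if $\hat s$ is a right step, and $\varepsilon_{s\hat s}=\langle\delta_3,\delta_2\rangle=-1$ if it is a left step. Thus $\varepsilon_{st}=-1$ exactly when $t=\hat s$ is a left step or $s=\hat t$ is a right step. By (F2), this is (H).

**Distinct nonadjacent colors.** The two roots are orthogonal, so the paths can meet only at 4-valent vertices. Hence $\varepsilon_{st}=0=b_{st}$.

**Adjacent colors.** The paths meet only at 6-valent vertices, and they exchange their left-to-right order exactly at these meetings. When $\gamma_s$ crosses $\gamma_t$ from left to right, the contribution is
$$\tfrac12\big(\langle\delta_1,\delta_3\rangle-\langle\delta_3,\delta_1\rangle\big)=-1.$$
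The opposite crossing contributes $+1$. The signs alternate, so $\varepsilon_{st}\in\{0,\pm1\}$. Moreover, $\varepsilon_{st}=-1$ exactly when the paths coexist on some range of slices, with $\gamma_s$ on the left at the top of that range and on the right at its bottom.

A path starts at the extreme edge of the core on the side of its own step. It ends at the extreme edge on the side of the next step of its color. Also, the later of the steps $s,t$ is a right step exactly when its effective end is the larger one. Hence $\varepsilon_{st}=-1$ if and only if the following three conditions hold.

* **(Overlap)** $t<\hat s$ and $s<\hat t$.
* **(Start)** $e_s<e_t$.
* **(End)** If $\hat s<\hat t$, then $\hat s$ is a right step. If $\hat t<\hat s$, then $\hat t$ is a left step.

It remains to check that these are equivalent to (V0)–(V2). Reflecting $[1,r]$ and exchanging $s$ with $t$ preserves each of the six conditions. "By symmetry" below refers to this operation.

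*Assume (Overlap), (Start) and (End).* By (F1), the interval $E_{\max(s,t)}$ contains $x$ and $y'$ and lies in $(x'^-,y^+)$. This gives (V0).

For (V1), assume by symmetry that $s<t$. Then $t$ is a right step by (Start), so $e_t=y'>y$.

For (V2), assume by symmetry that $\hat s<\hat t$. By (End) and (F2), $[x,y^+]\in\mathfrak C$ and $y^+\in E_{\hat s}$. Since $t<\hat s<\hat t$, (F1) gives $y^+<y'^+$.

*Conversely, assume (V0)–(V2).* Either alternative of (V1) gives (Start). For the other two conditions, assume by symmetry that $\hat s<\hat t$.

Suppose $\hat s$ were a left step. By (F2), the first alternative of (V2) would fail, so the second would hold. Together with (V0) it gives
$$e_{\hat s}=x^-<x'^-=e_{\hat t}<x.$$
Then $e_{\hat t}\in E_{\hat s}$, contradicting $\hat s<\hat t$. So $\hat s$ is a right step, which is (End).

Finally, $e_s<e_t\le y'<y^+=e_{\hat s}$. Hence $e_t\in E_{\hat s}$, and so $t<\hat s$. Since also $s<\hat s<\hat t$, (Overlap) holds.

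Thus $Q(\mathfrak W)=Q(\mathfrak C)^{\rm op}$, and the theorem is proved. ∎

**Example.** In type $A_3$, take $\mathbf i=(2,3,1,2,2,1)$ and $(e_1,\dots,e_6)=(3,2,4,1,5,6)$. The colors are $(1,3,2,2,2,1)$, and the left steps are $2$ and $4$. Equal colors give the arrows $1\to6$, $4\to3$ and $4\to5$. The pairs $(s,t)$ of adjacent colors satisfying (Overlap), (Start) and (End) are $(1,3)$, $(4,1)$, $(1,5)$, $(2,3)$ and $(4,2)$, each giving an arrow $t\to s$. These are the eight arrows of the weave quiver in [HJKP, Example 7.2].
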